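\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tm}{T_{\rm MCT}}
\newcommand{\Et}{E_{\rm th}}
\begin{document}

\title{Order of the inherent saddles in a mean-field supercooled liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the mapping of equilibrium configurations onto inherent saddles, obtained by minimizing the squared force $W$. We work in the spherical $p$-spin model, $p\ge3$, where the mode-coupling temperature $\Tm$ is a sharp transition. We prove that a tethered descent on $W$ converges, with vanishing force per degree of freedom, and that at every $T>\Tm$ the saddle reached has a fraction at least $c\,(1-\Tm/T)^{3/2}$ of unstable directions. The order is extensive for any other search that is stable in the couplings and keeps a memory of its past. If the descent is preceded by a confined quench, the fraction is zero below $\Tm$ and grows as $\frac{2}{3\pi}\big[\frac{p-2}{p-1}(1-\Tm/T)\big]^{3/2}$ just above it.
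\end{abstract}
\maketitle

The slow dynamics of glass formers is often described through the stationary points of their potential energy $V$. The assignment of configurations to local minima \cite{SW} was extended to saddles by Angelani, Di Leonardo, Ruocco, Scala and Sciortino \cite{source} and by Broderix \emph{et al.} \cite{broderix}, who minimized the squared force $W$ starting from equilibrium. In the Lennard-Jones simulations of Ref.~\cite{source}, the order $n_s$ of the saddle reached (its number of unstable directions) extrapolates to zero at $\Tm$.

Later simulations qualified this picture in two ways. First, the minimization usually stops at quasi-saddles, where $W>0$ \cite{DW,quasi}. Second, the order does not strictly vanish \cite{DH}: delocalized unstable modes disappear near $\Tm$, while localized ones survive \cite{CNB}. An exact relation between order and $\Tm$ must therefore be sought in mean field, for which the reference system is the spherical $p$-spin model \cite{CHS}. There Cavagna, Giardina and Parisi \cite{CGP} studied a different mapping, onto the \emph{closest} stationary point. From a replica calculation solved numerically for $p=3$, they found $n_s\propto(T-\Tm)^{3/2}$.

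The minimization of $W$ itself has been solved in mean-field models without disorder, and its extension to the $p$-spin model was left open \cite{ktrig}. To our knowledge it has not been shown that such a minimization converges in a model with a mode-coupling transition, or that it ends on a saddle when $T>\Tm$. The rigorous bounds on algorithms \cite{HS,wells} do not decide the question, because they allow a search to end on a marginal minimum, whose order is $o(N)$.

In this Letter we prove, for the spherical $p$-spin model with any $p\ge3$, that: (i) above $\Tm$, a stable search that keeps a memory of its past cannot reach even the marginal minima; (ii) $W$ has no quasi-saddles that combine extensive order with a macroscopic force; (iii) a tethered descent on $W$ converges to saddles of extensive order at every $T>\Tm$; (iv) after a confined quench, the order fraction vanishes exactly for $T\le\Tm$, with exponent $3/2$ and an explicit amplitude.

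We take configurations $y$ on the unit sphere of $\mathbb R^N$, with energy
\[
V(y)=-Nh(y),\qquad h(y)=N^{-1/2}\,G\cdot y^{\otimes p},
\]
where the $N^p$ couplings $G$ are independent standard Gaussians. The force is $F=\nabla h-ph\,y$, and $W=|F|^2/2$. In these units $W$ is the squared force per degree of freedom and $|y-y'|$ is a root-mean-square displacement. We write $\xi(X)=X^p$, $\beta=1/T$, and
\[
b=p(p-1),\quad Q=\frac{p-2}{p-1},\quad q_*=\sqrt Q,\quad \Et=\frac{2\sqrt b}{p},\quad \epsilon=1-\frac{\Tm}{T}.
\]
The mode-coupling temperature is given by $\Tm^2=\beta_d^{-2}=pQ^{p-2}(1-Q)$ \cite{CHS}, so that $\beta_dq_*^p=Q\Et/2$. We shall twice use the function
\begin{equation}
U(q)=\beta q^p+\sqrt{p(1-q^2)},\qquad
U'(q)=q\sqrt{\frac{p}{1-q^2}}\,\Big[\beta\sqrt{pq^{2p-4}(1-q^2)}-1\Big].
\label{U}
\end{equation}
On $[q_*,1]$ the last square root decreases from $\Tm$ to $0$. Moreover, $U(q_*)=\Et-(\beta_d-\beta)q_*^p=\Et(1-Q\epsilon/2)$.

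Let $x$ be an equilibrium configuration at a temperature above the static transition $T_K<\Tm$. It is enough \cite{planting} to work in the planted ensemble, in which $x$ is fixed and
\[
h(y)=\tilde h(y)+\beta(x\cdot y)^p,\qquad \tilde h(y)=N^{-1/2}g\cdot y^{\otimes p},
\]
with $g$ standard Gaussian. We say that an event holds \emph{with overwhelming probability} (w.o.p.) if it fails with planted probability at most $e^{-cN}$. Such an event has probability tending to one in equilibrium. An error $o(1)$ in a w.o.p.\ statement stands for any fixed positive number. Constants never depend on $N$.

W.o.p., all derivatives of $h$ are bounded by a constant on the unit ball. W.o.p., the spectrum of $\nabla^2h(y)$ also follows the semicircle law of radius $2\sqrt b$, uniformly on the sphere \cite{net}. The Hessian of $V/N$ is the restriction of $ph-\nabla^2h$ to the tangent space. Hence, at every point,
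\begin{equation}
\frac{n_s(y)}{N}=\nu\Big(\frac{h(y)}{\Et}\Big)+o(1),\qquad
\nu(\tau)=\frac2\pi\int_\tau^\infty\sqrt{(1-t^2)_+}\,dt .
\label{order}
\end{equation}
Near the threshold, $\nu(1-\eta)=\frac{4\sqrt2}{3\pi}\eta^{3/2}[1+O(\eta)]$.

We first ask which energies a search can reach. Collect $g$ and any Gaussian noise used by the search in one standard Gaussian vector $\Gamma$. We call an output $Y(x,\Gamma)$ a \emph{stable search} with constant $L\ge1$ if, on a set of overwhelming probability,
\[
|Y|=1,\qquad |Y(x,\Gamma)-Y(x,\Gamma')|\le L|\Gamma-\Gamma'|/\sqrt N .
\]
This is the Lipschitz class of Ref.~\cite{HS}, with access to $x$ added. By Gronwall's inequality it contains steepest descent on $W$, or on $V$, run for any fixed time. We extend $Y$ to all $\Gamma$ by Kirszbraun's theorem, keeping its values in the unit ball. Gaussian concentration then shows that $h(Y)$, and the overlap of any two stable searches, lie w.o.p.\ within $o(1)$ of their means.

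\medskip
\noindent\textbf{Theorem 1.} \emph{Let $T\ge\Tm$. Let $Y$ and $Y'$ be stable searches, let $L'$ be the constant of $Y'$, and put $\rho=|Y\cdot Y'|$. Then w.o.p.}
\begin{align}
|h(Y)|&\le\Et-(\beta_d-\beta)\,|x\cdot Y|^p+o(1),\label{A}\\
|h(Y)|&\le\Et-\Big(\frac{q_*\rho}{2}\Big)^p\min\Big\{\beta_d-\beta,\ \frac{\beta_d\,\rho^2}{8L'^2}\Big\}+o(1).\label{B}
\end{align}

The gap in Eq.~(\ref{B}) does not involve the constant of $Y$. It therefore survives however long the search is continued, provided that some overlap with an early iterate $Y'$ remains.

\emph{Proof.} We reveal the disorder gradually \cite{credit}. Let $\Gamma_s$, $0\le s\le1$, be a Brownian motion with $\Gamma_1=\Gamma$, and let $\tilde h_s$ be the polynomial built from its $g$ component. Put $m_s=\E[Y|\Gamma_s]$ and $X(s)=\E|m_s|^2$. Given $\Gamma_s$, the increment $u=m_{s+d}-m_s$ has mean zero. It is a Lipschitz function of the new Gaussian increment, so the Poincar\'e inequality and concentration give
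\begin{equation}
{\rm Cov}(u\,|\,\Gamma_s)\le\frac{L^2d}{N}\,I,\qquad \E|u|^i\le C_i\,d^{i/2}.
\label{cov}
\end{equation}
Thus $X$ is nondecreasing and $L^2$-Lipschitz, and $X(1)\to1$. It suffices to prove the bounds for mean values, along a subsequence on which $X$ converges uniformly and the mean overlaps converge. From now on $X$ denotes the limit, and $X_0=X(0)$. Note that $|m_s|^2\to X(s)$ in probability.

Fix $s<1$, and put $J=\nabla^2\tilde h_s(m_s)$ and $f=\nabla(\tilde h_{s+d}-\tilde h_s)(m_s)$. Expand $\tilde h_{s+d}(m_s+u)$ around $m_s$. The terms $\nabla\tilde h_s(m_s)\cdot u$ and $(\tilde h_{s+d}-\tilde h_s)(m_s)$ have mean zero. The derivative norms have bounded moments, so Eq.~(\ref{cov}) controls the remainder:
\[
\E\big[\tilde h_{s+d}(m_{s+d})-\tilde h_s(m_s)\big]=\E\big[\tfrac12u\cdot Ju+f\cdot u\big]+O(d^{3/2}).
\]
By homogeneity and the uniform semicircle law, the spectrum of $J$ is a semicircle of radius $2\sqrt{s\xi''}$, where $\xi''=\xi''(X(s))$. Take $w>0$ with $w^2\ge\xi''$. The point $z=w+s\xi''/w$ lies strictly above the edge, and the Stieltjes transform of the semicircle at $z$ equals $1/w$.

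Let $\Pi$ project on the eigenvalues of $J$ that lie above the midpoint between the edge and $z$. It is determined by $\Gamma_s$ and has rank $o(N)$. Equation (\ref{cov}) gives $\E|\Pi u|^2\to0$, so these outliers do not contribute. On the range of $1-\Pi$, completing the square gives
\[
\tfrac12u\cdot Ju+f\cdot u\le\tfrac z2|u|^2+\tfrac12f\cdot(z-J)^{-1}f .
\]
Given $\Gamma_s$, the vector $f$ is centered with covariance $(d/N)[\xi'(|m_s|^2)I+\xi''(|m_s|^2)m_sm_s^T]$. As $N\to\infty$, the mean gain in one step is therefore at most
\[
\frac12\Big(w+\frac{s\xi''}{w}\Big)\big[X(s+d)-X(s)\big]+\frac{\xi'(X(s))\,d}{2w}+O(d^{3/2}).
\]
Choose $w(X)=\max\{w_0,\sqrt{\xi''(X)}\}$ with $w_0>0$, sum over a grid of step $d$, and let $d\to0$. The same argument applies to $-\tilde h$, so
\begin{equation}
\limsup_N|\E\tilde h(Y)|\le\frac12\int_{s=0}^{1}\Big[w\,dX+\frac{d\big(s\,\xi'(X)\big)}{w}\Big].
\label{control}
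\end{equation}

Suppose that $0<X_0\le Q$. Put $X_1=X_0/Q$ and $w_0^2=\xi''(X_1)$. For $X>X_1$ we have $\xi'w'/w^2=Qw/2$. After an integration by parts, the right side of Eq.~(\ref{control}) becomes
\[
\frac12\Big[w_0(X_1-X_0)+\frac p{\sqrt b}+\Big(1+\frac Q2\Big)\int_{X_1}^1w\,dX\Big]-D,\qquad
D=\frac Q4\int_{X\ge X_1}(1-s)\,w\,dX .
\]
Here $p/\sqrt b=(1-Q/2)\Et$, $w_0(X_1-X_0)=(1-Q/2)\Et X_1^{p/2}$, and $\int_{X_1}^1w\,dX=\Et(1-X_1^{p/2})$. The total is $\Et-\beta_dX_0^{p/2}-D$. The case $X_0=0$ follows by letting $w_0\to0$.

If $X_0>Q$, optimize over constant $w\ge\sqrt b$. This gives $\sqrt{p(1-X_0)}$, which is at most $\Et-\beta_dX_0^{p/2}$ by Eq.~(\ref{U}) at $\beta=\beta_d$. In this case put $D=0$.

Finally, $x\cdot Y$ concentrates at $x\cdot m_0$, whose modulus is at most $\sqrt{X_0}$ in the limit. Adding the planted term, we obtain in all cases
\begin{equation}
\limsup_N|\E h(Y)|\le\Et-(\beta_d-\beta)X_0^{p/2}-D .
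\label{master}
\end{equation}
This proves Eq.~(\ref{A}).

For Eq.~(\ref{B}), let $m'_s=\E[Y'|\Gamma_s]$. Then
\[
\E\,Y\cdot Y'=\E\,m_s\cdot m_s'+\E\,(Y-m_s)\cdot(Y'-m'_s),
\]
and Eq.~(\ref{cov}) for $Y'$ gives $\sqrt{X(s)}\ge\rho-L'\sqrt{1-s}$. Hence $X(s_0)\ge\rho^2/4$ at $s_0=1-\rho^2/(4L'^2)$. Keeping only $s\le s_0$ in the integral for $D$, we find
\[
D\ge\frac{\beta_d\,\rho^2}{8L'^2}\Big[\Big(\frac{q_*\rho}{2}\Big)^p-X_0^{p/2}\Big]_+ .
\]
This also holds when $X_0>Q$, since the right side is then zero. Substitution in Eq.~(\ref{master}) gives Eq.~(\ref{B}). $\square$

\medskip
To apply Theorem 1 we must show that the minimization of $W$ settles, so that memory is kept. This depends on the curvature of $W$. Put $r=ph(y)$. We differentiate $W=(|\nabla h|^2-p^2h^2)/2$ twice and subtract the radial derivative $(p-1)|F|^2-r^2$. Using $\nabla^3h[y]=(p-2)\nabla^2h$, we get for tangent vectors $u$
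\begin{equation}
{\rm Hess}\,W[u,u]=|(r-\nabla^2h)u|^2+\nabla^3h[F,u,u]-p^2(F\cdot u)^2-(p-1)|F|^2|u|^2 .
\label{hessW}
\end{equation}
On the soft modes of $V$, the second term dominates the first. Let $\delta_0$ be a constant that bounds $|F|$ w.o.p., and define
\[
M=(r-\nabla^2h(y))^2+t\,(r-\nabla^2h(y))+\sigma\nabla^3h(y)[v].
\]

\noindent\textbf{Lemma.} \emph{There is $c_0=c_0(p)>0$ with the following property. For $0<\delta\le\delta_0$ put $\lambda=c_0\delta^{4/5}$. There is $\phi=\phi(\delta)>0$ such that, w.o.p., $M$ has at least $\phi N$ eigenvalues below $-2\lambda^2$, simultaneously for all orthonormal $y,v$, all $\sigma\in[\delta,\delta_0]$, all $|t|\le\lambda$ and all $|r|\le2\sqrt b+\lambda/2$.}

\emph{Proof.} Fix the parameters, and restrict $\nabla^2h(y)$ and $\nabla^3h(y)[v]$ to a subspace of dimension $N-3$ orthogonal to $x,y,v$. The restrictions $J$ and $K$ involve orthogonal components of $g$. They are independent GOE matrices, with off-diagonal variances $b/N$ and $(p-2)b/N$. Replacing $M$ by $(r-J)^2+t(r-J)+\sigma K$ changes eigenvalue counts by $O(1)$.

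Take $c_0$ small enough that $\lambda\le1$. The interval $[r-\lambda,r+\lambda]$ carries semicircle mass at least $2c_1\lambda^{3/2}$, with $c_1=c_1(p)$. Except with probability $e^{-cN^2}$, there is then a subspace of dimension $\lceil c_1\lambda^{3/2}N\rceil$, determined by $J$, on which $|(r-J)u|\le\lambda|u|$. On this subspace $K$ is a GOE matrix of radius at least $2c_2\lambda^{3/4}$, with $c_2=c_2(p)$. Except with probability $e^{-cN^2}$, a tenth of its eigenvalues lie below $-c_2\lambda^{3/4}$. On their span the quadratic form is at most
\[
2\lambda^2-c_2\,\delta\,\lambda^{3/4}\le-3\lambda^2,
\]
provided that $c_0^{5/4}\le c_2/5$.

W.o.p., $M$ is Lipschitz in its parameters in operator norm. A net of $e^{O(N)}$ parameter values approximates it within $\lambda^2/2$, and a union bound completes the proof. $\square$

\medskip
Take $t=0$, $\sigma=|F|$ and $v=F/|F|$. Equation (\ref{hessW}) then gives ${\rm Hess}\,W\le M$. It follows that, for every $\delta>0$, w.o.p.\ $W$ has no local minimum with $|F|\ge\delta$ and $|h|\le\Et$. By Eq.~(\ref{order}), this range of energies contains every point with an order fraction strictly between $0$ and $1$, which proves statement (ii). The negative curvature is of order $|F|^{8/5}$. Since $8/5<2$, the force can be removed within a short distance, as we now show.

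We minimize $W$ in stages $j=1,2,\dots$, with tolerances $\delta_j=2^{-j}\delta_0$ and $\lambda_j=c_0\delta_j^{4/5}$. Stage $j$ starts at the output $a=y_{j-1}$ of the previous stage, with $y_0=x$, and lowers
\[
\Phi_j(y)=W(y)+\frac{\lambda_j^2}{2}|y-a|^2+\theta\,\frac{\lambda_j^2}{8\delta_j^2}\,[h(y)-h(a)]^2,\qquad\theta\in\{0,1\}.
\]
The basic mapping has $\theta=0$. Minimizing $\Phi_j$ is then a backward Euler step, of duration $\lambda_j^{-2}$, for the flow $\dot y=-\nabla W$ of Ref.~\cite{source}. The choice $\theta=1$ tethers the energy as well, and is needed only in Theorem 3. Each stage repeats the following cycle \cite{methods}.

(a) If $|F(y)|\le\delta_j$, stop and set $y_j=y$.

(b) Move to $(y+\alpha u)/|y+\alpha u|$, where $u=\chi({\rm Hess}\,\Phi_j)\,\omega/\sqrt N$ and $\omega$ is a fresh standard Gaussian vector.

(c) Make a fixed number of steepest-descent steps of size $\alpha$ on $\Phi_j$.

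Here $\alpha=\alpha_j$ is a small constant. The function $\chi=\chi_j$ is smooth and compactly supported, takes values in $[0,1]$, and vanishes above $-\lambda_j^2/2$. It equals one on $[-C_j,-\lambda_j^2]$, where $C_j$ bounds the norm of the Hessian. Step (b) is thus a random displacement along the unstable directions of $\Phi_j$.

\medskip
\noindent\textbf{Theorem 2.} \emph{There are $c,C>0$, independent of $T$ and $j$, such that the following holds for every $T>\Tm$ and every $j$. W.o.p., the first $j$ stages stop after a number of steps bounded independently of $N$, and}
\[
|F(y_j)|\le\delta_j,\qquad |y_j-y_i|\le C\delta_i^{1/5}\quad(i<j),\qquad \frac{n_s(y_j)}{N}\ge c\,\epsilon^{3/2}.
\]

\emph{Proof.} If the number of cycles in each stage is prescribed in advance, every iterate is a stable search \cite{lip}. We shall bound these numbers by constants. The actual iterates then belong to a finite list of stable searches, and Theorem 1 holds for all of them at once. In particular $|h|\le\Et+\lambda_j/(2p)$ throughout stage $j$.

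By induction, stage $j$ starts with $\Phi_j=W(a)\le2\delta_j^2$. As long as $\Phi_j$ has not increased,
\begin{equation}
|y-a|\le\frac{2\delta_j}{\lambda_j}=\frac{2}{c_0}\delta_j^{1/5},\qquad
\theta\,|h(y)-h(a)|\le\frac{4\delta_j^2}{\lambda_j}=\frac{4}{c_0}\delta_j^{6/5}.
\label{tether}
\end{equation}
The position tether has Hessian at most $\lambda_j^2$. On tangent vectors orthogonal to $F$, the energy tether has Hessian $t(r-\nabla^2h)$ with $t=-\theta\lambda_j^2[h(y)-h(a)]/(4\delta_j^2)$. Equation (\ref{tether}) gives $|t|\le\lambda_j$. On these vectors ${\rm Hess}\,\Phi_j\le M+\lambda_j^2$. By the Lemma, whenever $|F|>\delta_j$ the Hessian of $\Phi_j$ has at least $\phi N-2$ eigenvalues below $-\lambda_j^2$.

The vector $\omega$ is independent of the current point. Concentration of Gaussian linear and quadratic forms gives, w.o.p.,
\[
|u|\le2,\qquad\nabla\Phi_j\cdot u=o(1),\qquad{\rm Hess}\,\Phi_j[u,u]\le-\phi\lambda_j^2+o(1).
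\]
Step (b) changes $\Phi_j$ by $\alpha\nabla\Phi_j\cdot u+\frac12\alpha^2\,{\rm Hess}\,\Phi_j[u,u]+O(\alpha^3)$. For small $\alpha$ this is at most $-\alpha^2\phi\lambda_j^2/4$, and step (c) does not increase $\Phi_j$. Since $\Phi_j\ge0$, the stage stops within $8\delta_j^2/(\alpha^2\phi\lambda_j^2)+1$ cycles. Summing the first bound in Eq.~(\ref{tether}) over stages gives the distance estimate.

Choose $j_0$ with $C\delta_{j_0}^{1/5}\le1/2$, and let $Y'$ be the output of stage $\min\{j,j_0\}$. Then $y_j\cdot Y'\ge1/2$. The search $Y'$ belongs to a finite list whose Lipschitz constants are bounded independently of $j$ and $T$. Equation (\ref{B}) yields $|h(y_j)|\le\Et-c'(\beta_d-\beta)+o(1)$, and Eq.~(\ref{order}) gives the bound on the order. $\square$

\medskip
Next we show that neither the temperature nor the exponent in Theorem 1 can be improved. We precede the minimization of $W$ by a quench confined to the region $x\cdot y\ge q_*$. Let $q$ maximize $U$ on $[q_*,1]$, and put $\gamma=\sqrt{(1-q^2)/p}$. Define $R_0=q$ and $R_{k+1}=\psi(R_k)$, where $\psi(R)=q^2+(1-q^2)R^{p-1}$. The quench is the message-passing iteration
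\[
\mu^0=x,\qquad\mu^{k}=qx+\gamma\zeta^{k},\qquad\zeta^1=\nabla\tilde h(x),\qquad
\zeta^{k+1}=\nabla\tilde h(\mu^k)-\gamma\,b\,R_{k-1}^{p-2}\,\mu^{k-1}\quad(k\ge1).
\]
It uses only the couplings, $x$ and $T$, because $\tilde h(y)=h(y)-\beta(x\cdot y)^p$. We start the stages, with $\theta=1$, from $y_0=\mu^k/|\mu^k|$.

\medskip
\noindent\textbf{Theorem 3.} \emph{Fix $j$, and let $N\to\infty$ and then $k\to\infty$. The output satisfies $|F(y_j)|\le\delta_j$. Its order fraction tends to zero for $T_K<T\le\Tm$, and is at least $c\,\epsilon^{3/2}$ for every $T>\Tm$. As $T$ decreases to $\Tm$, uniformly in $j$,}
\begin{equation}
\frac{n_s(y_j)}{N}=\frac{2}{3\pi}\Big(\frac{p-2}{p-1}\Big)^{3/2}\Big(1-\frac{\Tm}{T}\Big)^{3/2}\,\big[1+O(\epsilon^{1/5})\big].
\label{law}
\end{equation}

\emph{Proof.} State evolution \cite{SE} gives $|\mu^k|\to1$ and $\mu^k\cdot\mu^l\to R_k$ for $l>k$, and shows that $y_0$ is a stable search. The function $\psi$ is strictly convex on $[0,1]$, with $\psi(1)=1$ and $\psi'(1)=(p-1)(1-q^2)\le1$. Hence $\psi(R)>R$ on $[0,1)$, and $R_k\to1$. Successive iterates therefore merge, and the recursion gives
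\[
\nabla h(\mu^k)=(1/\gamma+\gamma b)\,\mu^k+U'(q)\,x,
\]
up to an error whose norm vanishes in the stated limit. Taking the radial and tangential components, we obtain
\begin{equation}
h(y_0)\to U(q),\qquad|F(y_0)|\to|U'(q)|\sqrt{1-q^2}.
\label{quench}
\end{equation}

For $T\le\Tm$, Eq.~(\ref{U}) gives $U'(q)=0$ and $U(q)\ge U(q_*)\ge\Et$. For large $k$ the first $j$ stages stop at once, and the order fraction tends to zero by Eq.~(\ref{order}).

For $T>\Tm$ the maximum is at $q=q_*$. Equation (\ref{quench}) gives $h(y_0)\to\Et(1-Q\epsilon/2)$ and $|F(y_0)|\to\epsilon\sqrt{pQ}$. The proof of termination in Theorem 2 applies to any stable starting point. Stages with $\delta_i\ge|F(y_0)|$ are idle. Summing the second bound in Eq.~(\ref{tether}) over the others gives
\[
h(y_j)=\Et\,(1-Q\epsilon/2)+O(\epsilon^{6/5}),
\]
and Eq.~(\ref{law}) follows from Eq.~(\ref{order}).

It remains to make the lower bound uniform in $k$. For each prescribed schedule, the output of the first $\min\{j,j_0\}$ stages is $\Lambda$-Lipschitz in the starting point, with $\Lambda$ independent of $j$, $k$ and $T$. Choose $k_0$ with $\Lambda\sqrt{2-2R_{k_0}}<1/2$. Let $Y'$ use the same schedule and the same noise, but start from $\mu^{k_0}/|\mu^{k_0}|$. For $k>k_0$ we then have $|y_j-Y'|\le1$, so $y_j\cdot Y'\ge1/2$. The constant of $Y'$ does not depend on $k$, and Eq.~(\ref{B}) applies as before. $\square$

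\medskip
The saddle in Eq.~(\ref{law}) has overlap $q_*+O(\epsilon^{1/5})$ with $x$. By Eq.~(\ref{A}), no stable search whose overlap tends to $q_*$ can have a smaller amplitude. The presence of a minimum near $x$ below $\Tm$ is known from replica calculations \cite{BFP}, and the exponent $3/2$ is the one proposed for the closest saddle in Ref.~\cite{CGP}. Here the order is established for saddles that are actually reached by minimizing $W$.

These results have definite limits. The tolerance is sent to zero after $N\to\infty$, so quasi-saddles with $W=o(1)$ are not excluded. For the untethered flow $\dot y=-\nabla W$, Eq.~(\ref{B}) proves extensive order at every fixed time when $T>\Tm$. It does so uniformly in time if the flow keeps a nonzero overlap with one of its earlier configurations, but we have proved convergence only for the tethered descent. The vanishing of the order below $\Tm$ is proved only with the preliminary quench. Finally, Eq.~(\ref{order}) is special to the pure model. We make no claim for mixed models, where order and energy decouple \cite{FFR}, or for liquids in finite dimension.

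In conclusion, we have turned the numerical relation between inherent saddles and $\Tm$ into a theorem for the spherical $p$-spin model. We have: \emph{i)} shown that above $\Tm$ every stable search with memory stays a finite distance from the threshold energy; \emph{ii)} excluded quasi-saddles of extensive order and macroscopic force; \emph{iii)} constructed a convergent minimization of $W$ whose saddles have extensive order at all $T>\Tm$; and \emph{iv)} shown that, after a confined quench, the order vanishes at $\Tm$ according to Eq.~(\ref{law}).

\begin{thebibliography}{99}
\bibitem{lip} Work on the event that the derivative bounds hold and that $|\omega|\le2\sqrt N$ for every noise vector. Extend the Hessian of $\Phi_j$ by zero along $y$. The gradient of $\Phi_j$, and its Hessian in operator norm, are Lipschitz in $y$, $a$ and $g/\sqrt N$. The Fourier representation of $\chi$, together with $\|e^{isA}-e^{isB}\|\le|s|\,\|A-B\|$, gives $\|\chi(A)-\chi(B)\|\le C\|A-B\|$. All steps are tangent, so the vectors to be normalized have length at least one. Each step is therefore Lipschitz in $(y,a,\Gamma/\sqrt N)$, and so is any composition of a bounded number of steps.
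\end{thebibliography}

\end{document}
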